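# Short proofs of the improved thresholds for e-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blier-Wong and Wang showed that the rejection threshold $1/\alpha$ for an e-value can be divided by about $2$ when its density is decreasing or unimodal, and by about $e$ under shape conditions on its logarithm. We give short, self-contained proofs of their two theorems, including every sharpness statement. For decreasing tails, the sharp thresholds are the arithmetic and geometric means of $\max(1,U/\alpha)$, where $U$ is uniform, and both follow from Jensen's inequality. The unimodal bound follows by taking the lower of a chord and a tangent. We also obtain the exact value in the one case where the original theorems give only bounds.

## 1. The theorems

An *e-variable* is a random variable $E\ge0$ with $\mathbb E[E]\le1$. For a class $\mathcal E$ of e-variables, put
$$R_\gamma(\mathcal E)=\sup_{E\in\mathcal E}\mathbb P(E\ge1/\gamma).$$
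Markov's inequality gives $R_\gamma(\mathcal E)\le\gamma$. Blier-Wong and Wang [1] consider the following classes.

| Class | Condition |
|---|---|
| $\mathcal E_{\rm D}$ | $E$ has a decreasing density, starting at the left endpoint of its support |
| $\mathcal E_{\rm D>1}$ | $E$ has a decreasing density above $1$ |
| $\mathcal E_{\rm U}$ | $E$ is unimodal: its density increases up to some mode and then decreases |
| $\mathcal E_{\rm LS}$ | $\log E$ is symmetric about some point |
| $\mathcal E_{\rm LU}$ | $\log E$ is unimodal |
| $\mathcal E_{\rm LD>0}$ | $\log E$ has a decreasing density above $0$ |
| $\mathcal E_{\rm LD}$ | $\log E$ has a decreasing density, starting at the left endpoint of its support |
| $\mathcal E_{\rm LUS}$ | $\log E$ is unimodal and symmetric |
| $\mathcal E_{\rm LN}$ | $\log E$ is normal |

We keep their conventions. Monotonicity is non-strict. An atom is allowed at the left endpoint of a decreasing density or at a mode. The six logarithmic classes require $E>0$ almost surely. The constant $1$ belongs to all nine classes, so $R_1=1$ for each of them. It remains to treat $0<\gamma<1$.

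The main result of [1] has two halves, giving the factors $2$ and $e$.

**Theorem A** ([1, Theorem 2]). *For $0<\gamma<1$:*

1. $R_\gamma(\mathcal E_{\rm D})=\gamma/2$.
2. $R_\gamma(\mathcal E_{\rm D>1})=\gamma/(1+\sqrt{1-\gamma^2})$.
3. $R_\gamma(\mathcal E_{\rm U})=\max(\gamma/2,\ 2\gamma-1)$.

**Theorem B** ([1, Theorem 3]). *For $0<\gamma<1$:*

1. $R_\gamma(\mathcal E_{\rm LS})=\min(\gamma,1/2)$.
2. $R_\gamma(\mathcal E_{\rm LU})=\gamma$.
3. $\mathcal E_{\rm LD>0}\subseteq\mathcal E_{\rm D>1}$, *and*
$$R_\gamma(\mathcal E_{\rm LD>0})=\frac{\gamma}{t_\gamma}\ge\frac\gamma{e-\gamma},$$
*where $t_\gamma$ is the unique root of $t(1-\log t)=\gamma$ in $(1,e)$. As $\gamma\downarrow0$, we have $t_\gamma\uparrow e$ and $R_\gamma(\mathcal E_{\rm LD>0})/\gamma\downarrow1/e$.*
4. *We have*
$$\frac\gamma e\le R_\gamma(\mathcal E_{\rm LD})=R_\gamma(\mathcal E_{\rm LUS})\le\min\left\{\frac{\gamma}{e(1-\gamma^2)},\ \frac{\gamma}{1+\sqrt{1-\gamma^2}}\right\}.$$
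5. *With $\Phi$ the standard normal distribution function,*
$$R_\gamma(\mathcal E_{\rm LN})=\Phi\big(-\sqrt{-2\log\gamma}\big)\le\frac{\gamma}{2\sqrt{-\pi\log\gamma}}.$$

## 2. Previous work and what is new

The simplest proofs of the full statements that we know are those of [1]. Their method is to move probability mass in stages until the law lies in a parametric family, and then to optimize over that family. The authors describe it as similar to the techniques of [2] and [7]. They also point to [3, Theorem 5] for another proof of a result similar to A3. We have not examined that proof, and the comparison below is with [1]. The later paper [6] treats different classes, namely increasing and Lipschitz densities.

One special case already has a short proof. For a density decreasing on all of $[0,\infty)$, Huber [4] obtained the bound $\gamma/2$ by adding uniform noise and then showing that the noise can be removed; see also [7, Proposition 6.4]. The inequality $\mathbb P(E\ge U/\alpha)\le\alpha$ behind this is the uniformly randomized Markov inequality of Ramdas and Manole [5]. We build on that idea. We also use tangent lines, a classical device for unimodal tail bounds that goes back to Gauss [8].

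The contribution here is the proofs.

| Part | Proof in [1] | Proof here |
|---|---|---|
| A1 | An auxiliary law, then a two-parameter optimization | One integral, extending Huber's case |
| A2 | Two auxiliary laws, then an optimization | Jensen's inequality for $\max(1,U/\alpha)$ |
| A3 | Five auxiliary laws, nested cases, and A1 | The lower of two lines |
| B3 | Two more auxiliary laws and another optimization | The proof of A2 on the logarithmic scale |
| B4 | Reduction to uniform laws through a cited criterion for increasing convex order | The same reduction from one tangent and one integral |

Our proofs of Theorem A and B3 need no reduction to a parametric family and no optimization. Parts B1, B2 and B5 were already easy, and we include essentially the original arguments for completeness. No result from the references is used in any proof.

Section 5 records two by-products: the exact value in B4, and a correction to a separate statement in [1].

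## 3. Proof of Theorem A

Throughout the paper, write
$$z=1/\gamma>1,\qquad G(u)=\mathbb P(E\ge u),\qquad p=G(z).$$
The function $G$ is decreasing, $G(0)=1$, and
$$\int_0^\infty G(u)\,du=\mathbb E[E]\le1.\tag{1}$$
If the density decreases on $(a,\infty)$, then $G$ is convex on $[a,\infty)$. An atom at $a$ only raises the endpoint value $G(a)$, which preserves convexity. If the density increases on $[0,m)$, then $G$ is concave on $[0,m]$.

### A1. Decreasing density

Let $a\in[0,1]$ be the left endpoint of the support. Then $G=1$ on $[0,a]$, and $G$ is convex on $[a,2z-a]$, whose midpoint is $z$. By (1) and Jensen's inequality,
$$1\ge a+2(z-a)p,\qquad\text{so}\qquad p\le\frac{1-a}{2(z-a)}\le\frac1{2z}.$$
Equality holds if $E$ is uniform on $[0,2z]$ with probability $1/z$, and is $0$ otherwise.

### A2. Decreasing density above 1

Let $0<\alpha<1$, let $U$ be uniform on $(0,1)$, and put $V=\max(1,U/\alpha)$. For every e-variable, (1) gives
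$$\mathbb E[G(V)]\le\mathbb E[G(U/\alpha)]=\alpha\int_0^{1/\alpha}G(u)\,du\le\alpha.\tag{2}$$
We have $\mathbb E[V]=(\alpha+1/\alpha)/2$, which equals $z$ for $\alpha=\gamma/(1+\sqrt{1-\gamma^2})$. Since $G$ is convex on $[1,\infty)$, this choice gives
$$p=G(\mathbb E[V])\le\mathbb E[G(V)]\le\alpha.\tag{3}$$

For sharpness, take $G$ continuous on $(0,\infty)$, constant on $(0,1]$, affine on $[1,1/\alpha]$, and zero afterwards. Scale it to have integral $1$. Its height is $G(1)=\int_0^1G\le1$, so it defines a member of $\mathcal E_{\rm D>1}$, with the remaining mass at $0$. Every inequality in (2) and (3) is then an equality.

### A3. Unimodal density

Let $m$ be a mode, so that $G$ is concave on $[0,m]$ and convex on $[m,\infty)$. Let $c$ be the line through $(0,1)$ and $(z,p)$. If $z\le m$, then $G\ge c$ on $[0,z]$ by concavity.

If $z>m$, take a tangent (supporting line) $\ell$ at $z$, so that $\ell(z)=p$ and $\ell\le G$ on $[m,\infty)$. The lines $c$ and $\ell$ meet at $z$, so one of them lies below the other throughout $[0,z]$. That lower line is at most $G$ at $0$, because $c$ is. It is at most $G$ on $[m,z]$, because $\ell$ is. By concavity, it is therefore at most $G$ on $[0,m]$ too.

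Thus either $G\ge c$ on $[0,z]$, or $G\ge\ell$ on $[0,2z]$. Integrating and using (1), we get
$$\frac{z(1+p)}2\le1\qquad\text{or}\qquad 2zp\le1.$$
That is, $p\le\max(2\gamma-1,\ \gamma/2)$.

The example in A1 attains $\gamma/2$. For $\gamma\ge1/2$, put mass $2\gamma-1$ at $z$ and spread the rest uniformly on $[0,z]$. This law is unimodal, has mean $1$, and attains $2\gamma-1$. ∎

## 4. Proof of Theorem B

Write $X=\log E$ and $x=\log z>0$. Let $H(y)=\mathbb P(X\ge y)=G(e^y)$, so that $p=H(x)$. We use two observations.

First, where $X$ has a decreasing density $g$, the variable $E$ has the decreasing density $g(\log u)/u$. Hence
$$\mathcal E_{\rm LD>0}\subseteq\mathcal E_{\rm D>1}\qquad\text{and}\qquad\mathcal E_{\rm LD}\subseteq\mathcal E_{\rm D}.\tag{4}$$
Second, if $X$ is symmetric about $a$, then
$$1\ge\mathbb E[e^X]=e^a\,\mathbb E[\cosh(X-a)]\ge e^a,\qquad\text{so}\qquad a\le0.\tag{5}$$

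### B3. Decreasing density of $\log E$ above 0

For $V$ as in A2,
$$\mathbb E[\log V]=\int_\alpha^1\log(u/\alpha)\,du=\alpha-1-\log\alpha.$$
This equals $x$ exactly when $\alpha e^{1-\alpha}=\gamma$. There is a unique such $\alpha\in(0,1)$, because $\alpha\mapsto\alpha e^{1-\alpha}$ is an increasing bijection of $(0,1)$. Since $H$ is convex on $[0,\infty)$, inequality (2) gives
$$p=H(\mathbb E[\log V])\le\mathbb E[H(\log V)]=\mathbb E[G(V)]\le\alpha.$$

Equality holds for the example in A2 with "affine in $u$" replaced by "affine in $\log u$". That example $E$ has an atom at $0$, which the class forbids. So replace it by $\max(BE,\varepsilon)$, where $0<\varepsilon<1$ and $B$ is an independent Bernoulli variable with mean $1-\varepsilon$. The new variable has mean at most $1$, belongs to $\mathcal E_{\rm LD>0}$, and has tail probability $(1-\varepsilon)\alpha$ at $z$. Hence $R_\gamma(\mathcal E_{\rm LD>0})=\alpha$.

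The substitution $t=e^{1-\alpha}$ turns $\alpha e^{1-\alpha}=\gamma$ into $t(1-\log t)=\gamma$ with $t\in(1,e)$, and gives $\alpha=\gamma/t$. As $\gamma\downarrow0$, we have $\alpha\downarrow0$, so $t\uparrow e$ and $\alpha/\gamma\downarrow1/e$. Finally, $e=te^\alpha\ge t(1+\alpha)=t+\gamma$, so $\gamma/t\ge\gamma/(e-\gamma)$.

### B4. Decreasing or symmetric unimodal density of $\log E$

Assume $p>0$. Let $a$ be the left endpoint of the support of $X$ in the case $\mathcal E_{\rm LD}$, and its centre in the case $\mathcal E_{\rm LUS}$. In both cases $a\le0$ and $H$ is convex on $[a,\infty)$. (In the symmetric case, if $m$ is a mode then so is $2a-m$, and one of the two is at most $a$.)

Take a tangent to $H$ at $x$. Its slope is negative, since $p>0$ and $H(y)\to0$ as $y\to\infty$. Clipping its values to $[0,1]$ therefore gives the tail function $K$ of a uniform variable $Y$, with $K(x)=p$. The difference $D=H-K$ is nonnegative on $[a,\infty)$. We claim that
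$$\mathbb E[e^X]-\mathbb E[e^Y]=\int_{-\infty}^\infty e^yD(y)\,dy\ge0.\tag{6}$$

For $\mathcal E_{\rm LD}$, we have $H=1$ to the left of $a$, so $D\ge0$ everywhere.

For $\mathcal E_{\rm LUS}$, continuity of $K$ gives $K(a)\le\mathbb P(X>a)\le1/2$, so the centre of $Y$ is at most $a$. For $s>0$, the symmetries of $Y$ and $X$ then give
$$K(a+s)+K(a-s)\le1\le H(a+s)+H(a-s).$$
Since $D(a+s)\ge0$, it follows that
$$e^{s}D(a+s)+e^{-s}D(a-s)\ge e^{-s}\big(D(a+s)+D(a-s)\big)\ge0.$$
Integrating over $s>0$ proves (6).

So $e^Y$ is an e-variable with the same tail probability $p$, and it belongs to both classes. This proves $R_\gamma(\mathcal E_{\rm LD})=R_\gamma(\mathcal E_{\rm LUS})$.

A uniform variable $Y$ of width $w$ with $\mathbb P(Y\ge x)=p\in(0,1)$ has right endpoint $x+pw$. The condition $\mathbb E[e^Y]\le1$ therefore reads
$$\frac{e^{pw}(1-e^{-w})}{w}\le\gamma.\tag{7}$$
The choice $p=\gamma/e$, $w=1/p$ satisfies (7), which proves the lower bound. Conversely, (7) and $e^{pw}\ge e\,pw$ give
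$$p\le\frac{\gamma}{e(1-e^{-w})}.\tag{8}$$
The centre of $Y$ is at most $0$ by (5), and its right endpoint exceeds $x$. Hence $w\ge2x$, so $e^{-w}\le\gamma^2$, and (8) gives the first upper bound. The second follows from (4) and A1, which give the stronger bound $\gamma/2$.

### B1 and B2. Symmetry or unimodality alone

Markov's inequality gives $p\le\gamma$. In the symmetric case, (5) also gives $p\le1/2$.

For sharpness, let $0<q<\gamma$, and let $W\ge0$ satisfy $\mathbb P(W=0)=q$. Then $E_n=ze^{-nW}$ has $\mathbb P(E_n\ge z)=q$. Its mean tends to $zq<1$, so it is an e-variable for large $n$.

For B2, spread the remaining mass of $W$ uniformly on $(0,1)$, and let $q\uparrow\gamma$. For B1, let $W$ take the values $0,1,2$ with probabilities $q,1-2q,q$, and let $q\uparrow\min(\gamma,1/2)$.

### B5. Log-normal laws

A constant e-variable has $p=0$. If $X\sim N(\mu,\sigma^2)$ with $\sigma>0$, the mean condition is $\mu\le-\sigma^2/2$. By the arithmetic–geometric mean inequality,
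$$p=\Phi\Big(\frac{\mu-x}\sigma\Big)\le\Phi\Big(-\frac\sigma2-\frac x\sigma\Big)\le\Phi(-\sqrt{2x}).$$
Equality holds for $\mu=-x$ and $\sigma^2=2x$. With $\varphi=\Phi'$ and $s=\sqrt{2x}$,
$$\Phi(-s)\le\int_s^\infty\frac us\,\varphi(u)\,du=\frac{\varphi(s)}s=\frac{\gamma}{2\sqrt{\pi x}}.$$
This completes the proof of Theorem B. ∎

## 5. Two by-products

Neither result in this section is needed above. The first replaces the bounds in B4 by an exact value, and shows that $\gamma/e$ is correct up to an exponentially small relative error.

**Corollary.** *For $0<\gamma<1$,*
$$R_\gamma(\mathcal E_{\rm LD})=R_\gamma(\mathcal E_{\rm LUS})=\sup_{w>0}\frac1w\log\frac{\gamma w}{1-e^{-w}}\le\frac{\gamma}{e\,(1-e^{1-1/\gamma})}.$$

*Proof.* We showed that every attainable $p>0$ satisfies (7) for some $w>0$. Conversely, suppose $p,w>0$ satisfy (7), and let $Y$ be uniform on $[x+pw-w,\ x+pw]$. Then $\mathbb E[e^Y]\le1$. By (5), $x$ lies inside this interval, so $\mathbb P(Y\ge x)=p$. Solving (7) for $p$ gives the formula.

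Also, (7) implies $\gamma\ge(1-e^{-w})/w\ge1/(1+w)$. Substituting $w\ge1/\gamma-1$ into (8) gives the bound. ∎

At level $0.05$, the optimal threshold for these two classes therefore lies between $7.35$ and $7.38$. The conservative value in [1, Table 1] is $7.49$.

The second by-product concerns the class $\mathcal E_{\rm LCF}$ of e-variables with a log-concave distribution function. Theorem 4(iii) of [1] states that $R_\gamma(\mathcal E_{\rm LCF})=\gamma$. However, the distribution function $1-b+be^{-\lambda(m-u)}$ used in its proof is strictly log-convex on $[0,m]$. A tangent gives the correct value, which at $\gamma=1/2$ is $1-2/e<1/2$. Sharp bounds for this class have been studied in reliability theory [9], and we claim no priority for the formula.

**Proposition.** *For $0<\gamma<1$, we have $R_\gamma(\mathcal E_{\rm LCF})=1-e^{-1}(1-\gamma)^{1-1/\gamma}$.*

*Proof.* Let $F$ be the distribution function, and assume $p>0$. Since $F(1)>0$, the concave function $\log F$ is finite and continuous near $z$, and $F(z)=1-p$. A tangent at $z$ gives $F(u)\le e^{ku-s}$, where $k>0$ and $s=kz-\log(1-p)>0$. By (1),
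$$1\ge\int_0^{s/k}(1-e^{ku-s})\,du=\frac{s-1+e^{-s}}k.$$
Hence
$$\log(1-p)=kz-s\ge z(s-1+e^{-s})-s\ge(1-z)\log(1-\gamma)-1,$$
where the last step minimizes a convex function of $s$, at $e^{-s}=1-\gamma$. Equality holds for $F(u)=\min(1,e^{ku-s})$ on $u\ge0$, with this $s$ and $k=s-\gamma$. ∎
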